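# A Dichotomy for Verification under TSO with Infinite Data Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which data domains allow exact verification of concurrent programs under total store order (TSO), with no bound on buffers or context switches. We answer this for every ω-categorical data theory and for every data theory whose tests are closed under negation. State reachability is decidable if and only if the theory is equivalent to one whose tests are positive combinations of unary predicates and disequality. In all other cases it is undecidable for two threads without atomic operations.

The decidable side extends to arithmetic. For programs with polynomial assignments and polynomial disequality guards, we decide whether a polynomial equation is an invariant under TSO, and we compute all such invariants up to a given degree. The data, the buffers and the number of threads may all be unbounded.

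## 1 Introduction

Under Sequential Consistency (SC), a run of a concurrent program is an interleaving of its threads over one memory. Processors give weaker guarantees. In the Total Store Order (TSO) model of the x86 architecture [21], a write waits in a FIFO buffer of its thread before other threads can see it. Even Boolean programs therefore have infinitely many configurations. Their reachability problem is still decidable, because a write can be overwritten unobserved, so that the buffers behave like lossy channels [6].

Programs also compute with tickets, identifiers and numbers. Abdulla, Atig, Furbach and Garg [1] studied TSO over such infinite domains. They proved that tests for equality and disequality together make reachability undecidable, and then turned to runs with boundedly many contexts. They left other relations and operations to future work. A bounded analysis can find errors, but it does not establish their absence. This leaves the basic question: for which infinite data can TSO programs be verified exactly?

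In this paper, we give a dichotomy (Theorem 1). It covers tests of arbitrary arity and two classes of data theories. The first is the class of ω-categorical theories, which includes equality, dense orders, nested equivalences and all homogeneous graphs. The second consists of all theories, over any domain, whose tests are closed under negation.

In both classes there is a single cause of undecidability, a pattern that we call a *ladder*. A theory without a ladder is equivalent to one that can only test colours and disequality, and then reachability is decidable. In particular, if programs can take both branches of every test, only essentially finite data is decidable. We also show that the dichotomy fails if no hypothesis is placed on the theory.

Our second result (Theorem 3) proves decidability for a much richer class than the dichotomy needs. Threads may add and multiply unbounded numbers, pass them through their buffers, test polynomial disequalities and assert polynomial equations. Müller-Olm and Seidl [19] analysed sequential programs of this kind. We verify them under TSO, for any number of threads.

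The algorithm has two steps. First, we replace store buffers by lossy queues of memory snapshots, on which every step acts as a polynomial map. Second, we search backwards using polynomials that may relate values in different snapshots and different threads. Termination follows from an equivariant form of Hilbert's basis theorem.

## 2 Related Work

The paper [6] proves that TSO reachability over finite data is decidable and not primitive recursive. The paper [3] introduces load buffers and extends decidability to arbitrarily many finite-state threads. Our snapshot semantics combines the load buffers of [3] with the memory snapshots of [6]. The paper [4] treats infinite local data types for identical threads without atomic operations. The recent papers [9,10] study other memory models and executions of bounded treewidth, and [5] studies parameterized register machines under SC. None of them classifies the data that store buffers may carry.

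The closest lower bounds are those of [1] and of [2], which concerns lossy channels with equality data. The idea of using data to expose message losses comes from [2]. The idea of implementing a channel with a forwarding thread and a separator value comes from [1]. Both use equality and disequality tests. Our constructions must work without either, and with tuples whose components are lost independently.

Backward propagation of polynomial ideals, and its use with templates, is due to [19]. The paper [13] combines polynomial programs with lossy channels that carry control signals. Its subword topology constrains each position separately, whereas we need relations between buffered values. Our termination lemma adapts the argument of Cohen [8], as developed in [14,11]. The paper [12] applies equivariant ideals to backward search in orbit-finite systems.

Lasota [17] proposed classifying data domains by decidability in the setting of Petri nets. Our classification uses Bodirsky's theorem on cores [7]. Ladders are related to the chain condition of Pillay and Srour [20]. The exchange relation in Section 7 is a standard tool in the study of hereditary classes; see [16].

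## 3 Total Store Order (TSO)

**Data Theories.** A *data theory* $\mathbb D=(D,0,\mathsf{Rl})$ consists of a set $D$, an element $0\in D$, and finitely many relations on $D$, called *tests*. Equality is a test only if it belongs to $\mathsf{Rl}$.

An *atom* is a test applied to variables and the constant $0$. A *test formula* is built from atoms, true and false with $\wedge$, $\vee$ and $\exists$. Two formulas are *exclusive* if their conjunction is unsatisfiable. A tuple is *proper* if its entries are pairwise distinct and different from $0$.

Two theories with the same relation symbols are *equivalent* if the same finite conjunctions of atoms are satisfiable in both. The same test formulas are then satisfiable in both. Homomorphisms in both directions that preserve $0$ give equivalence.

A theory is *closed under negation* if the complement of each test is a test. It is *ω-categorical* if $D$ is at most countable and the automorphisms of $\mathbb D$ have finitely many orbits on each $D^n$.

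**Programs.** A program has finitely many shared variables and finitely many threads. A thread is a finite automaton with its own states and registers. Each transition carries one of the following operations:

- a copy $r:=r'$, a guess $r:=\circledast$ of an arbitrary value, or a test $R(r_1,\dots,r_m)$, which blocks if it fails;
- a read $\mathsf{rd}(x,r)$ or a write $\mathsf{wt}(x,r)$ of a shared variable $x$;
- an *atomic block*, which is a finite sequence of the operations above.

A thread may be declared *replicated*, in which case any finite number of copies of it may take part in a run. A thread can check any test formula by guessing and branching.

The empty atomic block is a fence. The atomic read-write operation of [1] is an atomic block containing an equality test. Conversely, that operation can test equality on a private variable. Our results therefore apply to the model of [1] with $\mathsf{Rl}\cup\{=\}$ as the set of tests.

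**TSO Semantics.** A configuration gives the memory and, for each thread, its state, its registers and a FIFO buffer. Initially all values are $0$ and all buffers are empty.

A write $\mathsf{wt}(x,r)$ appends $x$ and the value of $r$ to the thread's buffer. An *update* moves the oldest entry of some buffer to memory, and may occur at any time. A read of $x$ returns the newest entry for $x$ in the thread's own buffer, or the memory value if there is none. An atomic block requires the thread's buffer to be empty, and runs in one step directly on the memory.

**The Reachability Problem.** The problem $\mathsf{Reach}[\mathbb D]$ asks, given a program over $\mathbb D$ and a state $q_{\mathit{final}}$, whether some run brings a thread to $q_{\mathit{final}}$.

**Lemma 1.** *Equivalent theories have the same reachability problem.*

*Proof.* Fix a sequence of transitions and updates. It determines which buffers are empty and which write each read sees. Every value in the sequence is thus $0$ or the result of a particular guess. The only condition on the data is that one conjunction of atoms over the guesses be satisfiable. ∎

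**The Dichotomy.** The next two definitions describe its two sides.

**Definition 1.** $\mathbb D$ is a *disequality theory* if $D$ can be partitioned into finitely many *colours* such that every test is a positive Boolean combination of conditions "$u$ has colour $c$" and "$u\neq v$". Refining the partition, we assume that each colour is a singleton or infinite, and that $\{0\}$ is a colour.

Every finite theory is a disequality theory.

**Definition 2.** A *ladder* of width $k\ge2$ is a pair of exclusive test formulas $\mathsf{link}(u_1,\dots,u_k,\bar z)$ and $\mathsf{sep}(u_1,\dots,u_k,\bar z)$ with the following property. For every $n$ there are parameters $\bar c$ and tuples $t_i=(t_i^1,\dots,t_i^k)\in D^k$, for $0\le i\le n$, such that

- (L1) $\mathsf{link}(t_i^1,\dots,t_i^k,\bar c)$ holds for all $i$;
- (L2) $\mathsf{sep}(t_{i_1}^1,\dots,t_{i_k}^k,\bar c)$ holds whenever $i_1,\dots,i_{k-1}\le i_k$ and the indices are not all equal.

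For example, $u=v$ and $u\ne v$ form a ladder on any infinite set. Equivalent theories have the same ladders, since the definition only concerns satisfiability of test formulas.

**Theorem 1.** *Let $\mathbb D$ be equivalent to a theory that is ω-categorical or closed under negation. The following are equivalent:*

1. *$\mathsf{Reach}[\mathbb D]$ is decidable.*
2. *$\mathbb D$ has no ladder.*
3. *$\mathbb D$ is equivalent to a disequality theory.*

*If $\mathbb D$ is closed under negation, these conditions hold exactly when $\mathbb D$ is equivalent to a finite theory.*

The proof occupies Sections 5–7.

## 4 Dekker's Protocol with Arithmetic

We illustrate what the positive result covers. Two threads $i\in\{0,1\}$ maintain an integer $x$ and its square $y$. They use the entry protocol of Dekker's algorithm.

```
1  wt(flag_i, 1)
2  fence
3  rd(flag_{1-i}, f)
4  either (f ≠ 0; goto 9) or (f − 1 ≠ 0)
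5  rd(x, r); rd(y, s)
6  assert s = r²
7  a := ⊛
8  wt(x, r + a); wt(y, s + 2ra + a²)
9  wt(flag_i, 0); goto 1
```

The flags only hold $0$ and $1$, so line 4 is an exact conditional written with disequalities. Any variable with a known finite range can be handled in this way.

The assertion holds under TSO. The fence gives mutual exclusion, and the write in line 9 reaches memory after those in line 8. Without the fence, both threads can enter. One of them can then read $x$ before the other's writes reach memory and $y$ afterwards. The algorithm of Section 6 decides the assertion for both versions. For the fenced version it also finds $s=r^2$ when asked for all quadratic invariants at line 6.

## 5 State Reachability for TSO with a Ladder

We first use a ladder to detect losses in a channel, and then implement the channel with store buffers. Nothing else is assumed about the theory.

**Theorem 2.** *If $\mathbb D$ has a ladder, then $\mathsf{Reach}[\mathbb D]$ is undecidable. This holds for two non-replicated threads without atomic blocks.*

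**Lossy Channel Machines.** A *channel machine* is a single thread with copies, guesses and tests, and one FIFO channel that is initially empty. A message consists of a letter $\ell$ from a finite alphabet and a value. The operation $!\langle\ell,r\rangle$ sends a message. The operation $?\langle\ell,r\rangle$ removes the oldest message, which must have letter $\ell$, and stores its value in $r$. Any message can be lost at any time.

Fix a ladder of width $k$. Each letter will belong to a *column* in $\{1,\dots,k\}$. The parameters $\bar c$ are guessed at the start and never changed, so we omit them from formulas.

**Lemma 2.** *Given a Turing machine $M$, one can construct a channel machine $\mathcal L$ with the following properties.*

1. *If $\mathcal L$ reaches $q_{\mathit{final}}$, then $M$ halts on the empty input.*
2. *If $M$ halts on the empty input, there is an $n$ such that any $\bar c,t_0,\dots,t_n$ satisfying (L1) and (L2) yield a run to $q_{\mathit{final}}$. In this run every message of column $h$ carries some $t_i^h$.*

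*Proof.* The machine keeps an end marker $\#$ in the channel and works in *passes*. In a pass it receives and resends messages, possibly changing their letters, until it receives $\#$. It may then append new messages, and finally it resends $\#$. Passes preserve the values, columns and order of the surviving messages. If $\#$ is lost, no further pass ends.

The machine can loop over the messages of column $h$ using a flag in the letters. One pass clears the flag everywhere. Each later pass flags one unflagged message of column $h$ and copies its value to a register, after which the loop body runs. The loop ends when a pass finds no such message. Loops with different flags can be nested. Nested loops visit every combination of messages that survives until they finish.

The machine has three phases.

*Generation.* The machine guesses $\bar c$ and $t_0$, and sends $\#$. The entry $t_0^1$ stays in a register for the whole run. The marker counts as a message of column 1 with value $t_0^1$, but loops and tests ignore it.

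At the start of round $j\ge1$, the entries $t_{j-1}^2,\dots,t_{j-1}^k$ are *pending* in registers. The machine guesses $t_j$. With $k-1$ nested loops it checks
$$\mathsf{sep}(v_1,\dots,v_{k-1},t_j^k),$$
where $v_h$ ranges over the entries $t_i^h$, $i\le j$, held in the channel or in registers. It skips the one combination taken entirely from $t_j$. It then appends the block
$$B_j=t_j^1\;t_{j-1}^2\cdots t_{j-1}^k$$
as $k$ messages of columns $1,\dots,k$, and $t_j^2,\dots,t_j^k$ become pending. After some number $n\ge1$ of rounds, it moves on.

*Simulation.* The letters of column 1 also hold the cells of a one-way tape of $M$, including the head and its state. They are created in the initial configuration of $M$. Each step of $M$ takes one pass, with a left move guessed one cell ahead and then verified. The machine blocks if the head leaves the available cells. It moves on when $M$ halts.

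*Validation.* A last pass checks that the channel consists of some number $m$ of *groups*, each with columns $1,\dots,k$ in this order. Regard $t_0^1$ as group $0$ and the pending entries as group $m+1$. For $g=1,\dots,m+1$, the machine checks $\mathsf{link}$ on column 1 of group $g-1$ and columns $2,\dots,k$ of group $g$. It then enters $q_{\mathit{final}}$.

For part 2, let $n$ be the space used by $M$, guess the given tuples, and lose nothing.

For part 1, consider a run that reaches $q_{\mathit{final}}$. The last pass sees a subsequence of $B_1\cdots B_n$. Let column 1 of group $g$ be the entry $t_{a_g}^1$, and put $a_{m+1}=n+1$. Then $0=a_0<a_1<\dots<a_{m+1}$.

Fix $g\geq 1$, and let $t_{i_2}^2,\dots,t_{i_k}^k$ be the entries in columns $2,\dots,k$ of group $g$. The layout of the blocks gives
$$a_{g-1}\le a_g-1\le i_2\le\dots\le i_k .$$
Suppose that $a_{g-1}<i_k$. The entries $t_{a_{g-1}}^1,t_{i_2}^2,\dots,t_{i_k}^k$ all survived, so round $i_k$ checked $\mathsf{sep}$ on them. The last pass checked $\mathsf{link}$ on them, which is impossible.

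Hence $a_g=a_{g-1}+1$ for every $g$, and so $m=n$. All $kn$ messages survived. The simulation of $M$ was therefore exact, and $M$ halts. ∎

**Simulating the Channel.** Suppose that a channel machine $\mathcal L$ begins by setting up some registers that it never changes. Suppose also that each letter $\ell$ comes with exclusive test formulas $\mathsf{idle}_\ell(v)$ and $\mathsf{busy}_\ell(v)$, which may mention these registers. Finally, suppose that the setup ensures $\mathsf{idle}_\ell(b_\ell)$ for one such register $b_\ell$.

The program $\mathsf{Prog}(\mathcal L)$ has shared variables $x_\ell,y_\ell$ and two threads. The *forwarder* repeatedly chooses $\ell$ and executes $\mathsf{rd}(x_\ell,r);\mathsf{wt}(y_\ell,r)$. The *main thread* performs the setup and writes each $b_\ell$ to $x_\ell$. It then follows $\mathcal L$ with these replacements:
$$
\begin{aligned}
!\langle\ell,r\rangle:&\quad \mathsf{wt}(x_\ell,r);\ \mathsf{wt}(x_\ell,b_\ell)\\
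?\langle\ell,r\rangle:&\quad \mathsf{rd}(y_\ell,r);\ \mathsf{idle}_\ell(r);\ \mathsf{rd}(y_\ell,r);\ \mathsf{busy}_\ell(r).
\end{aligned}
$$

**Lemma 3.** *Every state of $\mathcal L$ reachable by $\mathsf{Prog}(\mathcal L)$ is reachable by $\mathcal L$. Conversely, $\mathsf{Prog}(\mathcal L)$ simulates every run of $\mathcal L$ in which each sent message $\langle\ell,d\rangle$ satisfies $\mathsf{busy}_\ell(d)$.*

The proof is in Appendix A.

*Proof of Theorem 2.* Take the machine of Lemma 2. Let its setup guess $\bar c$ and two more tuples $s,s'$, and check $\mathsf{link}(s)$ and $\mathsf{link}(s')$. For a letter $\ell$ of column $h$, put $e=s$ if $h=k$, and $e=s'$ otherwise. Define
$$b_\ell=e^h,\qquad \mathsf{idle}_\ell(v)=\mathsf{link}(e[h\leftarrow v]),\qquad \mathsf{busy}_\ell(v)=\mathsf{sep}(e[h\leftarrow v]),$$
where $e[h\leftarrow v]$ is $e$ with its $h$-th entry replaced by $v$.

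If $\mathsf{Prog}(\mathcal L)$ reaches $q_{\mathit{final}}$, then $M$ halts by Lemmas 2 and 3. If $M$ halts, choose a sequence $s,t_0,\dots,t_n,s'$ as in Definition 2. By (L2), every $t_i^h$ is busy for the letters of column $h$. Hence $\mathsf{Prog}(\mathcal L)$ simulates the run from Lemma 2. ∎

## 6 Polynomial Invariants under TSO

Let $K$ be a subring of $\mathbb C$ containing $\mathbb Z$, for instance $\mathbb Z$ or $\mathbb R$. The values of a *polynomial program* are vectors in $K^d$, where $d$ is part of the input. The initial value is the zero vector. The register operations are guesses, assignments $r:=G(r_1,\dots,r_m)$ and guards $g(r_1,\dots,r_m)\ne0$. Here $G$ is a polynomial map and $g$ is a polynomial, both with integer coefficients. Reads, writes, atomic blocks and replication are as before.

Let $q_1,\dots,q_m$ be states, and let $p$ be a rational polynomial in the register coordinates of $m$ threads in these states. We call $p$ an *invariant at* $q_1,\dots,q_m$ if it vanishes whenever $m$ distinct threads of a reachable configuration are in these states. Thus $1$ is an invariant at $q$ exactly when $q$ is unreachable.

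**Theorem 3.** *For polynomial programs under TSO, it is decidable whether a given polynomial is an invariant at given states. Given $\delta\in\mathbb N$, one can compute a basis of the space of all invariants of degree at most $\delta$ at those states.*

### 6.1 Buffer Abstraction

In the *snapshot semantics*, each thread has a queue of copies of the memory in place of its store buffer. The queues start empty, and register operations are unchanged. The other steps are as follows.

- A thread may append the current memory to its queue.
- Any snapshot may be dropped.
- A read of $x$ requires a nonempty queue and returns the value of $x$ in the oldest snapshot.
- A write to $x$ sets $x$ in the memory and in every snapshot of the writing thread.
- An atomic block requires an empty queue and runs on the memory.

**Lemma 4.** *The same tuples of thread states and register values are reachable under TSO and under the snapshot semantics.*

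The proof is in Appendix B. From now on we list the threads of a configuration in some order. We also allow a whole thread to be dropped. This does not affect invariants, because a dropped thread could have remained idle instead.

### 6.2 Domain Abstraction

The *shape* of a configuration is the word $\sigma=(q_1,n_1)\cdots(q_l,n_l)$ that gives the state and queue length of each thread. Its size is $|\sigma|=l+\sum_i n_i$.

Let $V_\sigma$ contain one variable for each numerical coordinate of such a configuration. We order $V_\sigma$ by listing the memory first and then the threads. Within a thread, the registers come first, followed by the snapshots from oldest to newest. A configuration is a pair $(\sigma,v)$ with $v\in K^{V_\sigma}$.

An *embedding* $e:\sigma\to\tau$ is a strictly increasing, state-preserving map of threads, together with a strictly increasing map from the snapshots of each thread to those of its image. It induces an order-preserving injection $V_\sigma\to V_\tau$ that fixes the memory variables. We write $ep$ for a polynomial $p$ renamed in this way. Embeddings compose.

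A *constraint* is a pair $(\sigma,p)$ with $p\in\mathbb Q[V_\sigma]$. A configuration $(\tau,v)$ *satisfies* it if $(ep)(v)\neq0$ for some $e:\sigma\to\tau$. Equivalently, dropping threads and snapshots can produce a configuration of shape $\sigma$ on which $p$ is nonzero. A configuration satisfies a set of constraints if it satisfies one of them.

**Lemma 5.** *For each constraint $\varphi$ one can compute a finite set $\mathsf{Pre}(\varphi)$ of constraints such that:*

1. *every configuration satisfying $\mathsf{Pre}(\varphi)$ can reach one satisfying $\varphi$;*
2. *every configuration with a successor satisfying $\varphi$ satisfies $\varphi$ or $\mathsf{Pre}(\varphi)$.*

*Proof.* Let $\varphi=(\sigma,p)$. A *move* from a shape $\tau$ consists of a thread and either the taking of a snapshot or a transition allowed by its state and queue length. A move determines a shape $\tau'$, a polynomial $g$ and a polynomial map $G$ such that its steps are exactly
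$$(\tau,v)\to(\tau',G(v,z))\qquad\text{with } g(v,z)\ne0 .$$
Here $z$ lists the guessed values. For an atomic block, we compose the assignments and multiply the guards.

For every $\tau$ with $|\tau|\le|\sigma|+2$, every move from $\tau$, and every $e:\sigma\to\tau'$, expand
$$g(v,z)\cdot(ep)(G(v,z))=\sum_\alpha f_\alpha(v)\,z^\alpha .$$
Put all pairs $(\tau,f_\alpha)$ into $\mathsf{Pre}(\varphi)$. Since $K$ is infinite, the left side is nonzero for some $z$ exactly when some $f_\alpha(v)$ is nonzero. This proves part 1: drop down to shape $\tau$ and make the move.

For part 2, consider a step $\gamma\to\gamma'$ where $\gamma'$ satisfies $\varphi$ through $e$. If the step is a drop, then $\gamma$ satisfies $\varphi$. Otherwise let $t$ be the moving thread. Keep from $\gamma$ only the threads and snapshots that lie in the image of $e$, the thread $t$, and the oldest snapshot of $t$ if it has one.

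The resulting configuration $\gamma_0$ has size at most $|\sigma|+2$. The same move with the same guesses is enabled in $\gamma_0$. It gives the same values to all retained coordinates, and to the new snapshot if one is taken. So the successor of $\gamma_0$ satisfies $\varphi$. Some $f_\alpha$ is therefore nonzero on $\gamma_0$, and $\gamma$ satisfies $\mathsf{Pre}(\varphi)$. ∎

For a finite set $F$ of constraints and a shape $\tau$, define the ideal
$$I_F(\tau)=\big\langle\, ep \;:\; (\sigma,p)\in F,\ e:\sigma\to\tau \,\big\rangle\subseteq\mathbb Q[V_\tau].$$
It has finitely many generators in finitely many variables, so membership is decidable with Gröbner bases. If $f\in I_F(\tau)$, then some generator is nonzero wherever $f$ is. In that case every configuration satisfying $(\tau,f)$ satisfies $F$.

The next lemma follows the argument of [8,14,11]. We give the proof for our embeddings.

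**Lemma 6.** *There is no infinite sequence of constraints $(\sigma_j,p_j)$ with $p_j\notin I_{F_j}(\sigma_j)$ for all $j$, where $F_j=\{(\sigma_i,p_i):i<j\}$.*

*Proof.* Suppose there is one, and write $I_j=I_{F_j}(\sigma_j)$. Order the monomials over each $V_\sigma$ lexicographically. This is a well-order, and embeddings preserve it. The coset $p_j+I_j$ does not contain $0$. Choose an element $p'_j$ of it with least leading monomial $\mu_j$.

Encode $(\sigma_j,\mu_j)$ by the exponent vector of the memory variables and a word with one letter per thread. The letter consists of the thread's state, the exponent vector of its registers, and the word of exponent vectors of its snapshots. By Dickson's lemma and two applications of Higman's lemma, there are $i<j$ and $e:\sigma_i\to\sigma_j$ such that $e\mu_i$ divides $\mu_j$.

We have $ep_i\in I_j$ and $eI_i\subseteq I_j$, so $ep'_i\in I_j$. The leading monomial of $ep'_i$ is $e\mu_i$. Subtracting a suitable multiple of $ep'_i$ from $p'_j$ gives an element of $p_j+I_j$ with a smaller leading monomial. This is a contradiction. ∎

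*Proof of Theorem 3.* Initially, let $F$ contain one constraint for each ordering of $q_1,\dots,q_m$, with empty queues and polynomial $p$. These constraints describe the violations of $p$.

While some $\varphi\in F$ has a member $(\tau,f)\in\mathsf{Pre}(\varphi)$ with $f\notin I_F(\tau)$, add that member to $F$. The loop terminates by Lemma 6. By Lemma 5, every configuration satisfying the final $F$ can reach a violation, and these configurations are closed under predecessors. They are thus exactly the configurations that can reach a violation.

Call a shape *initial* if its queues are empty, its states are initial, and no non-replicated thread occurs twice. Any shape that embeds in an initial shape is initial. By Lemma 4, $p$ is an invariant if and only if
$$f(0)=0\quad\text{for all }(\sigma,f)\in F\text{ with $\sigma$ initial}.$$

For the second claim, take $p=\sum_\mu\lambda_\mu\mu$, where $\mu$ ranges over the monomials of degree at most $\delta$. Add the unknowns $\lambda_\mu$ at the front of every $V_\sigma$, and let moves and embeddings fix them. Lemma 6 is unaffected, and Lemma 5 holds for each value of $\lambda$. All polynomials produced by $\mathsf{Pre}$ are homogeneous and linear in $\lambda$. The final conditions $f(\lambda,0)=0$ therefore form a finite linear system, whose solutions are the invariants. ∎

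**Corollary 1.** *$\mathsf{Reach}[\mathbb D]$ is decidable for every disequality theory $\mathbb D$.*

*Proof.* By Lemma 1, we may assume that the infinite colours are countable. Number the colours so that $\{0\}$ has number $0$. Represent a singleton colour $i$ by $(i,0)\in\mathbb Z^2$ and an infinite colour $i$ by $\{i\}\times\mathbb Z$.

A guess branches over the colours. For an atomic block, this branching is done before the block. The condition "$u$ has colour $i$" becomes $\prod_{j\ne i}(u_1-j)\ne0$. The condition $u\ne v$ becomes $(u_1-v_1)^2+(u_2-v_2)^2\ne0$. Conjunctions become products and disjunctions become sums of squares. Now apply Theorem 3. ∎

For affine programs under SC, the invariants of all degrees can be computed together [15]. Under TSO, the degree bound in Theorem 3 cannot be removed.

**Proposition 1.** *Under TSO it is undecidable whether a register $r$ satisfies some nonzero polynomial invariant at a given state. This holds even if $r$ is only incremented and all other registers and shared variables are Boolean.*

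*Proof.* It is undecidable whether the reachable channel contents of a lossy channel system over a finite alphabet are bounded in length [18]. One channel suffices, since several can be stored in one with separators.

Let such a system stop at any time, receive any number of messages, and enter a new state $q$. Simulate it by Lemma 3, with idle value $0$ and busy value $1$. Increment $r$ for each message received after stopping. Then $r$ takes finitely many values at $q$ exactly when the system is bounded. This is also exactly when a nonzero polynomial vanishes on those values. ∎

## 7 Classification of Data Theories

It remains to show that a theory without a ladder is equivalent to a disequality theory. Both classes in Theorem 1 reduce to the following one.

Call $\mathbb D$ *complemented* if for every atom $\varphi(\bar u)$ there is a test formula $\varphi^-(\bar u)$, exclusive with $\varphi$, such that every proper tuple satisfies $\varphi$ or $\varphi^-$. Theories closed under negation are complemented. The restriction to proper tuples matters: $(\mathbb N,0,\{\ne\})$ is complemented, although it cannot test equality.

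**Theorem 4 (Bodirsky [7]).** *Every finite or ω-categorical relational structure is homomorphically equivalent to a finite or ω-categorical structure $\mathfrak C$, its model-complete core. Every endomorphism of $\mathfrak C$ is an embedding. Every orbit of tuples of $\mathfrak C$ is defined by an existentially quantified conjunction of relational atoms and equalities.*

**Lemma 7.** *Every ω-categorical data theory is equivalent to a complemented one.*

*Proof.* Replace the constant by a unary relation $Z=\{0\}$ and apply Theorem 4. The composite $\mathfrak C\to\mathbb D\to\mathfrak C$ is injective, so $Z$ is a singleton in $\mathfrak C$. Call its element $0$. This makes $\mathfrak C$ a data theory equivalent to $\mathbb D$.

Take a formula that defines the orbit of a proper tuple, and replace each $Z(y)$ by $y=0$. Its equalities cannot identify two free variables, or a free variable and $0$, because a proper tuple satisfies it. All equalities can therefore be eliminated by substituting for quantified variables. So each orbit of proper tuples is defined by a test formula.

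Let $\varphi^-$ be the disjunction of these formulas over the finitely many orbits of proper tuples on which $\varphi$ fails. ∎

**Lemma 8.** *A complemented theory without a ladder is a disequality theory.*

*Proof.* Write $a\sim b$ if $a=b$, or if $a,b\neq0$ and the transposition $(a\,b)$ is an automorphism. This is an equivalence relation, since $(a\,c)=(a\,b)(b\,c)(a\,b)$. Steps 1 and 2 show that it has finitely many classes. Step 3 determines the form of the tests.

A *scheme* of width $k$ consists of an atom $\varphi(u_1,\dots,u_k,\bar z)$, parameters $\bar c$, and elements $t_i^h$ for $i\in\mathbb Q$ and $1\le h\le k$. All these elements and parameters are distinct and nonzero. We require that the truth value
$$f(i_1,\dots,i_k)\quad\text{of}\quad\varphi(t_{i_1}^1,\dots,t_{i_k}^k,\bar c)$$
depends only on the order and equalities among the indices, and that $f$ is not constant.

*Step 1: If $\sim$ has infinitely many classes, an elementary extension of $\mathbb D$ contains a scheme.*

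We construct proper tuples $T_i=(d_i^1,d_i^2,d_i^3,\bar w_i)$ and atoms $\varphi_i$, for $i\in\mathbb N$, such that:

- (a) $\varphi_i(d_i^1,d_i^2,\bar w_i)$ and $\varphi_i(d_i^2,d_i^1,\bar w_i)$ have different truth values;
- (b) $d_i^1,d_i^2,d_i^3$ do not occur in earlier tuples, and they satisfy the same atoms with parameters from earlier tuples.

There are only finitely many atoms in one variable with parameters from the earlier tuples. So there is an infinite set of new, nonzero, pairwise inequivalent elements that agree on all of them. Choose $d_i^1,d_i^2$ from this set. Their transposition is not an automorphism, which gives $\varphi_i$ and $\bar w_i$. Then choose $d_i^3$ from the set, outside the entries just chosen.

Up to renaming there are finitely many atoms. Passing to a subsequence, we may assume that all $\varphi_i$ are one atom $\varphi$. By Ramsey's theorem and compactness, an elementary extension contains a sequence $(T_i)_{i\in\mathbb Q}$ of proper tuples that satisfies (a) and (b) and is *indiscernible*. This means that increasing finite subsequences of equal length satisfy the same first-order formulas.

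By indiscernibility, each coordinate is constant or injective along the sequence. Two different coordinates share no value. Otherwise both would be constant and equal, although the tuples are proper. By (b), the first three coordinates are injective. We treat the constant coordinates as parameters.

For distinct $\alpha,\beta\in\{1,2,3\}$, evaluate $\varphi(d^\alpha,d^\beta,\bar w)$ with a separate index for each injective coordinate. The truth value depends only on the order and equalities among these indices. If it is not constant for some $\alpha,\beta$, we have a scheme.

Otherwise call the constant value $H(\alpha,\beta)$. Give the first argument a larger index than all the others. Then (b) shows that $H(\alpha,\beta)=H(\alpha',\beta)$ whenever $\alpha,\alpha'\ne\beta$. The same holds for the second argument. Hence
$$H(1,2)=H(3,2)=H(3,1)=H(2,1),$$
which contradicts (a).

*Step 2: A scheme yields a ladder.*

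The elementary extension is equivalent to $\mathbb D$ and is complemented by the same formulas, so we may work in it. Take a scheme of least width $k$. Then $k\ge2$, since $f$ is not constant.

If $k=2$, then $f(0,0)$ differs from $f(0,1)$ or from $f(1,0)$. Reversing the order of $\mathbb Q$ if necessary, we have $f(i,i)\ne f(i,j)$ for all $i<j$.

Now let $k\ge3$, and let $\emptyset\ne A\subsetneq\{1,\dots,k\}$. Fix the indices in $A$ to be $0$, and let the others range over the positive rationals. Then $f$ is constant, because otherwise we would have a scheme of smaller width. The same holds for the negative rationals. So when the indices are not all equal, $f$ is determined by the set of positions of the least index. It is also determined by the set of positions of the greatest index.

Let $f_A$ be the value of $f$ on the tuple with $0$ on $A$ and $1$ elsewhere. For $\emptyset\neq A\subsetneq A'\subsetneq\{1,\dots,k\}$, consider the tuple with $0$ on $A$, with $1$ on $A'\setminus A$, and with $2$ elsewhere. Its value equals both $f_A$ and $f_{A'}$. Every $A$ contains a singleton. Any two singletons lie in a common proper subset, since $k\ge3$. Thus all $f_A$ agree. So $f$ takes one value when the indices are not all equal, and the other value when they are.

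In both cases, let $\mathsf{link}$ be whichever of $\varphi,\varphi^-$ holds for equal indices, and let $\mathsf{sep}$ be the other. All tuples involved are proper, so (L1) and (L2) hold. Since $\mathbb D$ has no ladder, $\sim$ has finitely many classes.

*Step 3: The tests are positive in disequality.*

Take as colours the infinite classes and the singletons of all remaining elements. Two tuples with the same colours and the same equalities between positions differ by a product of transpositions within colours. They therefore satisfy the same tests.

We claim that a test stays true when the colours are kept and some equalities between positions are removed. It is enough to consider splitting one set of equal positions into two. Suppose that such a split makes a test false. Then there are an atom $\varphi(u,v,\bar z)$, a proper tuple $\bar c$ and an infinite colour $P$ such that, for all distinct $a,b\in P$ outside $\bar c$,
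$$\varphi(a,a,\bar c)\text{ holds}\qquad\text{and}\qquad\varphi(a,b,\bar c)\text{ fails}.$$
The tuples $(a,b,\bar c)$ are proper. So $\varphi$ and $\varphi^-$ form a ladder, with $t_i=(a_i,a_i)$ for distinct such elements $a_i$. This contradiction proves the claim.

For each tuple in a test $R$, form the conjunction of its colour conditions and its disequalities. By the claim, this conjunction implies $R$. There are finitely many such conjunctions, and $R$ is their disjunction. ∎

*Proof of Theorem 1.* Theorem 2 gives (1)⇒(2). Lemmas 7 and 8 give (2)⇒(3), since equivalence preserves ladders. Lemma 1 and Corollary 1 give (3)⇒(1).

Suppose that $\mathbb D$ is closed under negation and has no ladder. By Lemma 8 it is itself a disequality theory. Each test and its complement then stay true when the entries of a tuple that have infinite colours are made pairwise distinct within their colours. So the tests depend on colours only. Keeping one element of each colour gives an equivalent finite theory. Conversely, finite theories are disequality theories. ∎

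In particular, we settle every combination of the relations considered in [1]. For $n\ge1$, write $u<_nv$ for $u+n<v$ and $u\le_nv$ for $u+n\le v$.

**Corollary 2.** *Let $D$ be $\mathbb N$ or $\mathbb R$, and let $\mathsf{Rl}$ be a finite set of relations among $=,\ne,<,\le,<_n,\le_n$. Reachability is decidable if and only if $\mathsf{Rl}\subseteq\{=,\le\}$ or $\mathsf{Rl}=\{\ne\}$.*

*Proof.* In the first case the theory is equivalent to its restriction to $\{0\}$. In the second it is a disequality theory.

If $\mathsf{Rl}$ contains a relation $\prec$ among $<,<_n,\le_n$, then $v\prec u$ and $u\prec v$ form a ladder, with $t_i=((2i+1)N,\,2iN)$ for large $N$. In the remaining cases $\mathsf{Rl}$ contains $\ne$ and one of $=,\le$. Then $u=v$ is expressed by a test formula, which forms a ladder with $u\ne v$. ∎

Finally, Theorem 1 does not extend to all theories.

**Proposition 2.** *There is a data theory with one binary test that has a decidable reachability problem and is not equivalent to a disequality theory.*

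The proof is in Appendix C.

## 8 Conclusion

We have determined when TSO reachability is decidable, for all ω-categorical data theories and all theories closed under negation. Ladders are the only obstruction. Strict order alone gives a ladder, so there is no complete procedure for the class of programs that compare tickets, even without atomic operations. In contrast, polynomial programs with disequality guards can be verified exactly, with unbounded data, buffers and thread counts.

We have not determined the complexity of the decidable cases, which is already non-primitive recursive for finite data [6]. It also remains to be seen whether the same boundary holds for other memory models that are decidable over finite data.

## Appendix A. Proof of Lemma 3

No thread reads a variable that it writes, so every read is from memory.

**From the program to the machine.** Consider a completed receive with letter $\ell$. Its two reads return different values, so a write of the forwarder to $y_\ell$ reached memory between them. Let $W$ be the last such write. Let $s$ be the moment at which the forwarder read its value from $x_\ell$.

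Some write to $x_\ell$ reached memory before $s$. Otherwise every write to $y_\ell$ up to $W$ would carry $0$, and both reads would return $0$. The value of $W$ is busy, so it differs from $b_\ell$. It therefore comes from the first write of a send with letter $\ell$, say the $\nu$-th send of the run.

At moment $s$, the second write of that send has not reached memory. Since buffers are FIFO, the first write is at that moment the latest write of the main thread to have reached memory.

Define $\ell',W',s',\nu'$ in the same way for the next receive. The write $W'$ reaches memory after $W$, so $s<s'$ and $\nu\le\nu'$. Suppose that $\nu=\nu'$. Then $\ell=\ell'$, and $x_\ell$ does not change between $s$ and $s'$. All writes to $y_\ell$ from $W$ to $W'$ then carry the same busy value. The first read of the second receive returns this value and fails its idle test, a contradiction.

Hence the received messages form a subsequence of the sent messages, and each is received after it is sent. Losing all other messages gives a run of $\mathcal L$.

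**From the machine to the program.** First forward each $b_\ell$ to $y_\ell$ and empty both buffers.

For each send, move its two writes to memory one after the other. If the message is later received, let the forwarder copy $x_\ell$ after each of the two updates and keep both copies in its buffer.

For each receive, the main thread first reads the idle value. One update of the forwarder then supplies the message, and the main thread reads it. A second update restores the idle value. ∎

## Appendix B. Proof of Lemma 4

In both directions, each thread executes the same operations with the same guesses. We only change the schedule. The checks below show, by induction along the new run, that every operation is enabled and sees the same values. "Read" and "write" refer to operations outside atomic blocks.

**From TSO to snapshots.** Extend the TSO run until all buffers are empty. Number its updates and atomic blocks $1,\dots,N$ in order, and let $M_j$ be the memory after the first $j$ of them. Give each write the number of its update. Along each thread, these numbers increase. Say that a read has *time* $j$ if exactly $j$ numbered steps precede it.

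Build the snapshot run in stages $j=0,\dots,N$. If $j\ge1$, the thread that owns operation $j$ first runs up to and including that operation. Then every thread takes one snapshot for each of its reads of time $j$. After stage $N$, all threads execute their remaining operations. Each snapshot is dropped immediately after its read.

Any write or atomic block that follows a read of time $j$ in the same thread has a number above $j$. So the read is executed after its snapshot is taken. Times do not decrease along a thread, so this snapshot is then the oldest. It equals $M_j$ overwritten by the thread's earlier writes with numbers above $j$. These are exactly the writes in the thread's store buffer at the original read. The read therefore returns the same value.

At an atomic block with number $j$, the snapshots of the thread's earlier reads have been dropped. Its later reads have time at least $j$, so their snapshots have not been taken. The queue is thus empty, and the memory is $M_{j-1}$.

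**From snapshots to TSO.** Number the writes and atomic blocks $1,\dots,N$ in order, and define $M_j$ as before. Assign times as follows.

- A read has time $j$ if its snapshot was taken after exactly $j$ numbered steps.
- An atomic block with number $j$ has time $j$.
- Any other operation has the time of the preceding operation of its thread, or $0$ if there is none.

Times do not decrease along a thread, because queues are ordered by age and are empty at atomic blocks. All operations that precede operation $j$ in its thread have time below $j$. If operation $j$ is a write, its own time is also below $j$.

Build the TSO run in stages $j=0,\dots,N$. If $j\ge1$, first perform the update of write $j$, or execute atomic block $j$. Then let every thread execute its remaining operations of time $j$.

Write $j$ is issued before stage $j$. It is then the oldest entry in its buffer, since the earlier writes of its thread have smaller numbers. At atomic block $j$, all earlier writes of the thread have reached memory and no later write has been issued. So its buffer is empty, and the memory is $M_{j-1}$.

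At a read of time $j$, the memory is $M_j$. The buffer holds the thread's earlier writes with numbers above $j$. These are exactly the writes that modified the snapshot used by the original read, so the value is the same. ∎

## Appendix C. Proof of Proposition 2

For $\alpha\in[2,3]$, let $\mathbb S_\alpha$ have as domain the circle $\mathbb R/\alpha\mathbb Z$. Its only test $E(u,v)$ says that $u$ and $v$ are at distance at least $1$.

For $\alpha\le\beta$, scaling is a homomorphism $\mathbb S_\alpha\to\mathbb S_\beta$. So the answer to each reachability instance is monotone in $\alpha$. If $\alpha=p/q$ is rational, rounding down to multiples of $1/q$ is a homomorphism onto a finite substructure. The answer is then computable from the instance and $p/q$, by the construction in Corollary 1.

**A decidable theory.** Effectively enumerate the instances and the rationals. Starting from $J_0=[2,3]$, compute nested closed intervals $J_n$ with distinct rational endpoints, as follows. Solve the $n$-th instance at the midpoint of $J_{n-1}$. Keep the right half if the answer is yes, and the left half otherwise. Then shrink the interval so that it excludes the $n$-th rational.

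The answer to the $n$-th instance is constant on $J_n$. The intervals meet in a single irrational $\alpha$. Running the construction up to stage $n$ decides the $n$-th instance of $\mathsf{Reach}[\mathbb S_\alpha]$.

**No equivalent disequality theory.** Suppose that $\mathbb S_\alpha$ is equivalent to a disequality theory. A clique of size four is unsatisfiable, so in that theory $E$ never holds within a colour. Between different colours, $E$ depends only on the colours. Hence $\mathbb S_\alpha$ is equivalent to a finite theory $G$, which we view as a graph.

We use two facts about the circular chromatic number [22,23]. For a finite loopless graph with an edge, the least circumference of a circle to which it maps homomorphically exists and is rational. Moreover, every rational number at least $2$ occurs in this way.

Let $\beta$ be this number for $G$. Since $G$ maps to $\mathbb S_\alpha$ and $\alpha$ is irrational, $\beta<\alpha$. Take a finite graph whose circular chromatic number lies strictly between $\beta$ and $\alpha$. It maps to $\mathbb S_\alpha$, hence to $G$, and hence to $\mathbb S_\beta$. This is a contradiction. ∎
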